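\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vuB}{\vc{u}_B}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\Gout}{\Gamma_{\rm out}}
\newcommand{\Sin}{\Sigma_{\rm in}}
\newcommand{\Sout}{\Sigma_{\rm out}}
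\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\weak}{\rightharpoonup}

\title{Navier--Stokes--Fourier system with general boundary conditions:\\ existence by a single limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Feireisl and Novotn\'y on global weak solutions to the Navier--Stokes--Fourier system with in/out flow boundary conditions and finite energy data. The known proof removes three regularizations one after another. Ours has one approximate sequence and one limit. The approximate velocity and temperature solve ordinary differential equations, and the density solves a linear heat equation.
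\end{abstract}

\section{Introduction}

A fluid that enters a container through one part of its boundary and leaves through another exchanges mass, energy and entropy with its surroundings. Feireisl and Novotn\'y \cite{FN} found a weak formulation for such flows and proved global existence for large data, \cite[Theorem 5.1]{FN}. Our aim is a simpler, self--contained proof of that theorem.

Let $\Omega\subset\mathbb{R}^d$, $d=2,3$, be a bounded smooth domain with outer normal $\vc n$. Let $\vuB$, $\vr_B$, $F$, $\vc g$ be smooth functions on $\Ov\Omega$. We put
\[
w=\vuB\cdot\vc n,\qquad w^\pm=\max\{\pm w,0\},\qquad \Gin=\{w<0\},\qquad \Gout=\{w>0\}.
\]
The boundary conditions for the density $\vr$, the velocity $\vu$, the internal energy $e$ and the heat flux $\vc q$ are
\begin{equation}\label{bc}
\vu=\vuB\ \text{on }\partial\Omega,\qquad
\vr=\vr_B,\ \ (\vr_B e\,\vuB+\vc q)\cdot\vc n=F\ \text{on }\Gin,\qquad
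\vc q\cdot\vc n=0\ \text{on }\partial\Omega\setminus\Gin .
\end{equation}

\subsection{Field equations}

With $\vt$ the temperature, $p$ the pressure and $s$ the entropy, write $E=\vr e$ and $S=\vr s$. The system is
\begin{equation}\label{nsf}
\begin{gathered}
\partial_t\vr+\Div(\vr\vu)=0,\qquad
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p=\Div\bS+\vr\vc g,\\
\partial_tS+\Div\Big(S\vu+\frac{\vc q}{\vt}\Big)=\sigma,\qquad
\sigma=\frac{\bS:\nabla\vu}{\vt}+\frac{\kappa|\nabla\vt|^2}{\vt^2},
\end{gathered}
\end{equation}
where
\[
\bS=\mu(\vt)\bD\vu+\eta(\vt)\Div\vu\,\bI,\qquad
\bD\vu=\nabla\vu+\nabla^t\vu-\tfrac2d\Div\vu\,\bI,\qquad
\vc q=-\kappa(\vt)\nabla\vt .
\]

\subsection{Constitutive relations}

We adopt the hypotheses of \cite{FN}. With $Z=\vr/\vt^{3/2}$ and $a>0$,
\begin{equation}\label{c1}
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad E=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad S=\vr\,\cS(Z)+\frac{4a}3\vt^3,
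\end{equation}
where $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{equation}\label{c2}
0<-Z\cS'(Z)=\frac32\,\frac{\frac53P(Z)-ZP'(Z)}{Z}\le C,\qquad
\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=p_\infty>0 .
\end{equation}
The transport coefficients are continuous on $[0,\infty)$ and satisfy
\begin{equation}\label{c3}
\mu\approx1+\vt^\Lambda,\qquad 0\le\eta\lesssim1+\vt^\Lambda,\qquad \kappa\approx1+\vt^3,\qquad \tfrac25<\Lambda\le1 .
\end{equation}
Here $A\lesssim B$ means $A\le CB$, with $C$ independent of the approximation, and $\approx$ means both inequalities. The inflow data satisfy
\begin{equation}\label{c4}
\vr_B>0\ \text{on }\Gin,\qquad \sup_{\Gin}\Big(\frac F{|w|}+\frac32p_\infty\vr_B^{5/3}\Big)<0 .
\end{equation}

\subsection{Earlier work and the present approach}

The proof in \cite{FN} has three levels: a Galerkin approximation of the velocity, an artificial viscosity in the equation of continuity, and an artificial pressure. The first level requires solving a quasilinear parabolic equation for the internal energy. The three limits in the interior are taken from \cite[Chapter 3]{FNbook} and from Chang, Jin and Novotn\'y \cite{CJN}. Later work on open systems \cite{CF,FNopen} keeps this structure. Other constructions are known for barotropic fluids \cite{CMZ,KN}. For the full system, a finite volume method converges under the hypothesis that the numerical solutions remain bounded \cite{FLSY}.

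The paper is organized as follows.
\begin{itemize}
\item Section \ref{sW} contains the weak formulation, the theorem, and the general results we use without proof.

\item In Sections \ref{sA} and \ref{sB} we apply the Galerkin method to the \emph{entropy} equation. Both $1$ and $\vt$ are admissible test functions, so both laws of thermodynamics survive, and no nonlinear parabolic theory is needed. Finite element schemes built on this principle are due to Gawlik and Gay--Balmaz \cite{GG}. Letting the diffusing mass carry entropy is in the spirit of Guermond and Popov \cite{GP}.

\item Section \ref{sL} performs the limit. The artificial viscosity is tied to the Galerkin dimension, and there is no artificial pressure. The obstacle is that the renormalized equation of continuity then has a source bounded only in $L^1$. We test it with truncations of a potential of the momentum, borrowing the truncation device of Boccardo and Murat \cite{BM}. One identity then gives both the pressure estimate and the effective viscous flux relation of Lions \cite{Lions}, in the variable viscosity form of Feireisl \cite{F04}. Convergence of the density follows from one inequality for the variance of its truncated square root.
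\end{itemize}

The last step combines Lions' renormalization by fractional powers with the truncations and the oscillation estimate of Feireisl \cite{F01}. Covariances under a Young measure are used in a similar way by Yu \cite{Yu}, who also removes the truncation by dominated convergence, and by Liu and Zhang \cite{LZ}. Those papers first renormalize the limit equation of continuity, a step we do not need. Further borrowings are indicated where they occur.

\section{Weak formulation}\label{sW}

We write $Q=(0,T)\times\Omega$, $\Sin=(0,T)\times\Gin$, $\Sout=(0,T)\times\Gout$, and $L^sX=L^s(0,T;X)$. Differentials are omitted in integrals, and repeated indices are summed. The letter $q$ denotes an exponent greater than $1$ that may change from line to line.

\subsection{Thermodynamic functions}

The free energy $f=E-\vt S$ is of class $C^2$ on $(0,\infty)^2$, and $f_\vt=-S$, $p=\vr f_\vr-f$. By \eqref{c2} we have $P\ge p_\infty Z^{5/3}$, $P'\gtrsim1+Z^{2/3}$ and $|\cS|\lesssim1+|\log Z|$. Also $0\le E_\vt-4a\vt^3\lesssim\vr$. Therefore
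\begin{gather}
\vr f_{\vr\vr}=p_\vr\gtrsim\vr^{2/3},\qquad S_\vt\ge4a\vt^2,\label{t1}\\
\vr^{5/3}+\vt^4\lesssim p\approx E\le\tfrac32p_\infty\vr^{5/3}+C\vr\vt+a\vt^4,\label{t2}\\
|S|\lesssim1+\vr^{5/4}+\vt^3+\vr|\log\vt|,\qquad |S_\vr|\lesssim1+|\log\vr|+|\log\vt|.\label{t3}
\end{gather}
If $\lambda>\cS(\infty)\in[-\infty,\infty)$, then $Z(\cS(Z)-\lambda)$ is bounded above, whence
\begin{equation}\label{t4}
S-\lambda\vr\le C_\lambda(\vt^{3/2}+\vt^3).
\end{equation}
In particular,
\begin{equation}\label{t5}
S^+\lesssim1+E^{3/4},\qquad E-S\ge\tfrac12(E+|S|)-C .
\end{equation}
The entropy influx determined by \eqref{bc} is
\[
\cI(\vt)=-\frac{F+|w|f(\vr_B,\vt)}{\vt}=\frac{|F|-|w|E(\vr_B,\vt)}{\vt}+|w|S(\vr_B,\vt)\quad\text{on }\Gin .
\]
Hypothesis \eqref{c4} gives $|F|-\frac32p_\infty\vr_B^{5/3}|w|\gtrsim|F|\gtrsim|w|$. Moreover, $S(\vr_B,\vt)\ge\frac{4a}3\vt^3-C(1+\log^-\vt)$. Together with \eqref{t2}, this shows that for some $c>0$
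\begin{equation}\label{t6}
\cI(\vt)\ge c\Big(\frac{|F|}{\vt}+|w|\vt^3\Big)-C .
\end{equation}

As a function of $(\vr,S)$ in the convex set $\{\vr>0,\ S>\cS(\infty)\vr\}$, the energy equals $\sup_{\theta>0}(f(\vr,\theta)+\theta S)$, so it is convex. Let $E_{\rm int}\ge0$ be its convex lower semicontinuous extension to $\mathbb{R}^2$, equal to $+\infty$ off the closure of that set.

\subsection{Weak solutions and the main result}

Set
\[
\vv=\vu-\vuB,\qquad \vm=\vr\vv,\qquad \vc G=\vr(\vc g-\vu\cdot\nabla\vuB).
\]

\begin{Definition}[Weak solution, \cite{FN}]\label{D}
A weak solution consists of $\vr\ge0$, $\vu$, $\vt>0$ in $Q$ and of functions $\vr_{\rm out}$, $S_{\rm out}$ on $\Sout$ such that
\begin{gather*}
\vr\in L^\infty L^{5/3},\quad \vv\in L^qW^{1,q}_0,\quad \vr\vu\in L^\infty L^{5/4},\quad \vt,\log\vt\in L^2W^{1,2},\quad S\in L^\infty L^1,\\
F/\vt\in L^1(\Sin),\qquad \vr_{\rm out}w,\ S_{\rm out}w,\ E_{\rm int}(\vr_{\rm out},S_{\rm out})w\in L^1(\Sout),
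\end{gather*}
and the following relations hold, the values at $t=0$ being the initial data.
\begin{itemize}
\item {\bf Equation of continuity.} For all $\tau\in[0,T]$ and $\phi\in C^1(\Ov Q)$,
\begin{equation}\label{w1}
\Big[\int_\Omega\vr\phi\Big]_0^\tau+\int_0^\tau\!\!\int_{\partial\Omega}(\vr_{\rm out}w^+-\vr_Bw^-)\phi=\int_0^\tau\!\!\int_\Omega\vr(\partial_t\phi+\vu\cdot\nabla\phi).
\end{equation}
\item {\bf Momentum equation.} For all $\tau\in[0,T]$ and $\bfphi\in C^1_c([0,T]\times\Omega;\mathbb{R}^d)$,
\begin{equation}\label{w2}
\Big[\int_\Omega\vr\vu\cdot\bfphi\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\big(\vr\vu\cdot\partial_t\bfphi+(\vr\vu\otimes\vu+p\bI-\bS):\nabla\bfphi+\vr\vc g\cdot\bfphi\big).
\end{equation}
\item {\bf Total energy balance.} With $\mathcal E=\int_\Omega(\frac12\vr|\vv|^2+E)$, for a.a.\ $\tau$ and all $0\le\psi\in C^1[0,T]$,
\begin{equation}\label{w3}
\begin{split}
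[\psi\mathcal E]_0^\tau-\int_0^\tau\psi'\mathcal E&+\int_0^\tau\psi\int_{\Gout}E_{\rm int}(\vr_{\rm out},S_{\rm out})w\\
&\le\int_0^\tau\psi\Big(\int_\Omega\big((\bS-p\bI):\nabla\vuB+\vc G\cdot\vv\big)-\int_{\Gin}F\Big).
\end{split}
\end{equation}
\item {\bf Entropy inequality.} For a.a.\ $\tau$ and all $0\le\phi\in C^1(\Ov Q)$,
\begin{equation}\label{w4}
\begin{split}
\Big[\int_\Omega S\phi\Big]_0^\tau-\int_0^\tau\!\!\int_\Omega\Big(S\partial_t\phi+\Big(S\vu+\frac{\vc q}\vt\Big)\cdot\nabla\phi\Big)&+\int_0^\tau\!\!\int_{\Gout}S_{\rm out}w\phi\\
&\ge\int_0^\tau\!\!\int_\Omega\sigma\phi+\int_0^\tau\!\!\int_{\Gin}\cI(\vt)\phi .
\end{split}
\end{equation}
\end{itemize}
\end{Definition}

\begin{Theorem}[Global existence]\label{T}
Assume \eqref{c1}--\eqref{c4}. Let the initial data $\vr_0\ge0$, $(\vr\vu)_0$, $\vt_0>0$ satisfy
\[
\vr_0\in L^{5/3}(\Omega),\qquad \frac{|(\vr\vu)_0|^2}{\vr_0},\ \ E(\vr_0,\vt_0),\ \ S(\vr_0,\vt_0)\in L^1(\Omega).
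\]
If $\Gin\ne\emptyset$, or if $w\equiv0$, then \eqref{bc}, \eqref{nsf} has a weak solution for every $T>0$. In the remaining case of outflow without inflow, it has one for $T\le T_0$, where $T_0>0$ depends on the data.
\end{Theorem}

\begin{Remark}\label{R}
This is \cite[Theorem 5.1]{FN}, with three points of its printed statement read in the light of its proof.

(i) The integrability of $E(\vr_0,\vt_0)$ is announced in the abstract of \cite{FN} and is needed for \eqref{w3} to make sense. It is missing from the hypotheses displayed there.

(ii) In \cite{FN} the boundary integrability of $S$, $E_{\rm int}$ and $1/\vt$ is written without weights. The estimates there yield it with the weights $w$ and $F$ of Definition \ref{D}, which is what \eqref{w3} and \eqref{w4} require. The two versions agree when the weights stay away from zero.

(iii) The argument of \cite{FN} concerns flows with an inflow: its control of small temperatures is an integral over $\Gin$. If $\Gin=\emptyset\ne\Gout$, then \eqref{c4} is void and that control is lost. For this degenerate case we do not claim global existence.
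\end{Remark}

\subsection{Standard tools}

We place $\Ov\Omega$ inside the periodic cell of a torus $\Td$. The operator $\Delta^{-1}$ acts on $\Td$ and annihilates constants. Besides the Sobolev, Poincar\'e, Hardy and trace inequalities, Schauder's theorem, and the $L^2$ theory of linear parabolic equations recalled in Section \ref{ssS}, we use the following facts.
\begin{itemize}
\item[(a)] The operators $\cR_{ij}=\partial_i\partial_j\Delta^{-1}$ are bounded on $L^r(\Td)$, $1<r<\infty$. Since $\Div\bD\vv=\Delta\vv+(1-\frac2d)\nabla\Div\vv$, this gives Korn's inequality $\|\nabla\vv\|_r\lesssim\|\bD\vv\|_r$ on $W^{1,r}_0(\Omega)$.
\item[(b)] If $R\in L^\infty_{\rm loc}$, $\vu\in L^1_{\rm loc}W^{1,1}_{\rm loc}$, and $\theta_\delta$ is a spatial mollifier, then $\Div((\theta_\delta*R)\vu)-\theta_\delta*\Div(R\vu)\to0$ in $L^1_{\rm loc}$ as $\delta\to0$ \cite{DL}.
\item[(c)] A bounded sequence $U_n$ in $L^1(Q;\mathbb{R}^N)$ has a subsequence generating a Young measure \cite{Ball}, with expectation $\bE$. For a Carath\'eodory function $\Phi$, we have $\Phi(\cdot,U_n)\weak\bE\Phi$ if this sequence is equi--integrable, and $\int\bE\Phi\le\liminf\int\Phi(\cdot,U_n)$ if $\Phi\ge0$. A component of $U_n$ converges in measure if and only if its law is a.e.\ a Dirac mass.
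\item[(d)] A bounded sequence in $L^1$ of a finite measure has a subsequence whose arithmetic means, and those of any further subsequence, converge a.e.\ to one integrable function (Koml\'os \cite{Kom}).
\end{itemize}

\section{Approximation scheme}\label{sA}

Fix $\chi\in C^\infty(\Ov\Omega)$ with $\chi>0$ in $\Omega$, and $\chi=0$, $\nabla\chi\ne0$ on $\partial\Omega$. Let $Y_n$ be the space of real trigonometric polynomials on $\Td$ of degree at most $n$ in each variable, restricted to $\Omega$. Put
\[
X_n=\chi\,Y_n^d,\qquad \ep=n^{-19/10}.
\]
We look for $\vr>0$, $\vv(t)\in X_n$ and $0<\vt(t)\in Y_n$. The index $n$ is suppressed until Section \ref{ssV}. The mass flux and the momentum flux are
\[
\vc J=\vr\vu-\ep\nabla\vr,\qquad \bM=\vv\otimes\vc J+p\bI-\bS .
\]

\paragraph{Equation of continuity.} As in \cite{CJN,FN}, for all $\phi\in W^{1,2}(\Omega)$,
\begin{equation}\label{a1}
\int_\Omega(\partial_t\vr\,\phi-\vc J\cdot\nabla\phi)+\int_{\partial\Omega}(\vr w^+-\vr_Bw^-)\phi=0 .
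\end{equation}

\paragraph{Momentum equation.} For all $\bfphi\in X_n$,
\begin{equation}\label{a2}
\ddt\int_\Omega\vm\cdot\bfphi=\int_\Omega(\bM:\nabla\bfphi+\vc G\cdot\bfphi).
\end{equation}

\paragraph{Entropy balance.} For all $\phi\in Y_n$,
\begin{equation}\label{a3}
\begin{split}
\ddt\int_\Omega(S-\ep\vt^{-4})\phi-\int_\Omega\Big(S\vu-\ep S_\vr\nabla\vr+\frac{\vc q}\vt\Big)\cdot\nabla\phi&+\int_{\Gout}Sw\phi\\
&=\int_\Omega(\sigma+\ep\vt^{-5})\phi+\int_{\Gin}\cI(\vt)\phi .
\end{split}
\end{equation}
The term $\ep\vt^{-4}$ keeps $\vt$ positive, and $\ep\vt^{-5}$ makes that term vanish in the limit.

\paragraph{Initial data.} We choose a smooth $\vr(0)>0$, $\vv(0)\in X_n$ and $0<\vt(0)\in Y_n$ so that, as $n\to\infty$:
\begin{itemize}
\item $\vr(0)\to\vr_0$ in $L^{5/3}$, and $\sqrt{\vr(0)}\,\vv(0)\to((\vr\vu)_0-\vr_0\vuB)/\sqrt{\vr_0}$ in $L^2$;
\item $E(0)\to E(\vr_0,\vt_0)$, $S(0)\to S(\vr_0,\vt_0)$ and $\ep\vt(0)^{-4}\to0$ in $L^1$.
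\end{itemize}
To do so, first cut off the velocity and truncate $\vt_0$ to $[1/M,M]$. The truncated $E$ and $S$ lie between their values at $\vt_0$ and at $1$, so they converge as $M\to\infty$. Then smooth the data, approximate the velocity and the temperature uniformly from $\bigcup X_n$ and $\bigcup Y_n$, and take a slow diagonal sequence.

\section{A priori bounds and solvability}\label{sB}

We consider solutions with $\vv$, $\vt$ of class $W^{1,2}$ in time, with $\vr$ of class $W^{1,2}$ in $(t,x)$, and with $\vr$, $\vt$ between positive constants. For a function $b$ of the density, write
\[
b(\vr_B|\vr)=b(\vr_B)-b(\vr)-b'(\vr)(\vr_B-\vr).
\]
For $f$, the temperature is frozen in this expression.

\subsection{Approximate total energy balance}

Testing \eqref{a2} with $\vv$ and \eqref{a1} with $|\vv|^2/2$ gives
\[
\ddt\int_\Omega\tfrac12\vr|\vv|^2=\int_\Omega\big((p\bI-\bS):\nabla\vv+\vc G\cdot\vv\big).
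\]
Next, test \eqref{a1} with $f_\vr(\vr,\vt)$, test \eqref{a3} with $\vt$, and add. We use
\[
\partial_tE=f_\vr\partial_t\vr+\vt\,\partial_tS,\qquad
\nabla p=\vr\nabla f_\vr+S\nabla\vt,\qquad
\nabla f_\vr+S_\vr\nabla\vt=f_{\vr\vr}\nabla\vr .
\]
The heat conduction terms cancel. The convective terms give $-\int_\Omega\vu\cdot\nabla p=\int_\Omega p\Div\vu-\int_{\partial\Omega}pw$. The boundary terms combine to $(\vr f_\vr+\vt S-p)w=Ew$ on $\Gout$, and to $(p-\vr_Bf_\vr)|w|-\vt\cI=F+|w|f(\vr_B|\vr)$ on $\Gin$. Adding the kinetic energy, we obtain
\begin{equation}\label{en}
\ddt\Big(\mathcal E-\frac43\ep\int_\Omega\vt^{-3}\Big)+\int_{\Gout}Ew+\mathcal D
=\int_\Omega\big((\bS-p\bI):\nabla\vuB+\vc G\cdot\vv+\ep\vt^{-4}\big)-\int_{\Gin}F,
\end{equation}
where
\[
\mathcal D=\ep\int_\Omega f_{\vr\vr}|\nabla\vr|^2+\int_{\Gin}|w|f(\vr_B|\vr)\ge0 .
\]

\subsection{Uniform bounds}

Subtract \eqref{a3} with $\phi=1$ from \eqref{en}. Since $|\bS|^2\lesssim(1+\vt)\vt\sigma$, the right--hand side of \eqref{en} is at most $\frac12\int_\Omega(\sigma+\ep\vt^{-5})+C(1+\mathcal E)$. By \eqref{t5}, \eqref{t6} and Gronwall's lemma,
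\begin{gather}
\sup_t\int_\Omega\big(\vr|\vv|^2+\vr^{5/3}+\vt^4+|S|+\ep\vt^{-4}\big)\lesssim1,\label{b1}\\
\int_Q\big(\sigma+\ep\vt^{-5}+\ep\vr^{-1/3}|\nabla\vr|^2\big)+\int_0^T\mathcal D\lesssim1,\label{b2}\\
\int_{\Sout}(E+|S|)w+\int_{\Sin}\Big(|\cI|+\frac{|F|}\vt+|w|\vt^3\Big)\lesssim1 .\label{b3}
\end{gather}
The bound on $\sigma$ controls $\nabla\log\vt$, $\nabla\vt$ and $\nabla\vt^{3/2}$ in $L^2(Q)$, hence $\vt$ in $L^3L^9$. It also gives $|\bD\vu|\lesssim\vt^{(1-\Lambda)/2}\sqrt\sigma$. By H\"older's and Korn's inequalities, $\nabla\vv$ is bounded in $L^{6/(4-\Lambda)}L^\alpha$ with $\alpha=18/(10-\Lambda)$. As $\Lambda>\frac25$, we have $6/(4-\Lambda)>\frac53$ and $\alpha>\frac{15}8$. Thus, for some $\beta>5$,
\begin{equation}\label{b4}
\|\vt\|_{L^2W^{1,2}\cap L^3L^9}+\|\vv\|_{L^{5/3}W_0^{1,\alpha}}+\|\vv\|_{L^{5/3}L^\beta}+\|\vm\|_{L^\infty L^{5/4}}\lesssim1 .
\end{equation}

\subsection{Solvability of the approximate problem}\label{ssS}

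Fix $n$. For given $\vv\in C([0,\tau];X_n)$, equation \eqref{a1} is the linear problem
\[
\partial_t\vr-\ep\Delta\vr=-\Div(\vr\vu),\qquad \ep\nabla\vr\cdot\vc n+w^-(\vr-\vr_B)=0\ \text{on }\partial\Omega .
\]
Its principal part and boundary data do not depend on time. By the standard $L^2$ theory (see \cite[Chapter XVIII]{DaL}), it has a unique solution in $C([0,\tau];W^{1,2})\cap W^{1,2}(0,\tau;L^2)$. This solution is bounded there in terms of $\|\vr(0)\|_{W^{1,2}}$ and $\sup_t\|\vv\|_{X_n}$, depends continuously on $\vv$, and obeys the comparison principle. Put $A(t)=C_n\int_0^t(1+\|\vu\|_{C^1})$. For large $C_n$ and $N$ and small $c>0$, the functions $c^{-1}e^{A}$ and $c\,e^{N\chi-A}$ are a supersolution and a subsolution. They bound $\vr$ above and away from zero.

Equations \eqref{a2}, \eqref{a3} form an ordinary differential system for $y=(\vv,\vt)$. Its mass matrices have the positive weights $\vr$ and $S_\vt+4\ep\vt^{-5}$. So it reads $\dot y=\mathcal F(y,\vr,\partial_t\vr)$, with $\mathcal F$ continuous and
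\[
|\mathcal F|\le C\big(1+\|\vr\|_{W^{1,2}}+\|\partial_t\vr\|_{L^2}\big)
\]
as long as $y$ is bounded and $\vr$, $\vt$ lie between positive constants. Hence $y\mapsto y(0)+\int_0^t\mathcal F$ maps a small ball of $C([0,\tau];X_n\times Y_n)$ around $y(0)$ continuously into a bounded subset of $C^{1/2}$. For small $\tau$ it maps the ball into itself, and Schauder's theorem gives a local solution.

The life span depends only on bounds for $y$, $\vr$, $1/\vr$, $1/\vt$ and $\|\vr\|_{W^{1,2}}$ at the initial time. These quantities stay bounded on any interval of existence within $[0,T]$. Indeed, \eqref{b4} bounds $A$, hence $\vr$ and $1/\vr$. Then \eqref{b1} bounds $y$, and this bounds $\|\vr\|_{W^{1,2}}$. Finally, $\vt$ is Lipschitz in $x$ with a constant depending only on $n$. If $\min\vt=\delta$ is small, then $\vt\le2\delta$ on a set of measure $c_n\delta^d$, so $\int_\Omega\vt^{-4}\ge c_n\delta^{d-4}$. Thus \eqref{b1} bounds $1/\vt$, and the solution exists on $[0,T]$.

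\subsection{Small temperatures and the fluxes}

We claim that, for large $n$,
\begin{equation}\label{b5}
\|\log\vt\|_{L^2W^{1,2}}\lesssim1 .
\end{equation}
If $\Gin\ne\emptyset$, then \eqref{b3} bounds $\log\vt$ in $L^2((0,T)\times\Gamma')$, where $\Gamma'$ is a relatively open set compactly contained in $\Gin$. Poincar\'e's inequality gives \eqref{b5}.

If $\Gin=\emptyset$, choose $\lambda>\cS(\infty)$ with $\int_\Omega(S(\vr_0,\vt_0)-\lambda\vr_0)>0$. This is possible because $\cS\ge\cS(\infty)$ and $\vt_0>0$. By \eqref{a1}, \eqref{a3} with $\phi=1$ and by \eqref{t4}, there is $c>0$ such that
\[
\int_\Omega(\vt^{3/2}+\vt^3)(\tau)\ge c-\int_0^\tau\!\!\int_{\Gout}(\vt^{3/2}+\vt^3)w .
\]
The last integral vanishes if $w\equiv0$. Otherwise it is $O(\tau^{1/4})$ by \eqref{b3}, and we choose $T_0$ so that it is at most $c/2$. In view of \eqref{b1}, $\vt(\tau)$ then exceeds a fixed positive constant on a set whose measure is bounded below. Poincar\'e's inequality again gives \eqref{b5}. This is the only place where the cases of Theorem \ref{T} differ.

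By \eqref{t3} and \eqref{b5}, $S$ is bounded in $L^2L^{30/23}$. H\"older's inequality now shows that
\begin{equation}\label{b6}
\bS,\quad |\vm||\vu|,\quad \vc G,\quad S\vt,\quad S\vu,\quad \vc q/\vt\qquad\text{are bounded in }L^q(Q).
\end{equation}
For $S\vu$, pair $\vr\vu\in L^\infty L^{5/4}$ with $\log\vt\in L^2L^6$, and the other terms of \eqref{t3}, which are in $L^\infty L^{4/3}$, with $\vu$. For the heat flux, use $|\vc q|/\vt\le\sqrt{\kappa\sigma}$.

The functions $\vr^{1/6}$ and $\vr^{1/6}S_\vr$ are bounded in $L^2(Q)$, and $\vr^{1/6}|\vv|=(\sqrt\vr|\vv|)^{1/3}|\vv|^{2/3}$ is bounded in $L^{5/2}(Q)$. So \eqref{b2} gives
\begin{equation}\label{b7}
\ep\nabla\vr,\ \ \ep S_\vr\nabla\vr,\ \ \ep\vt^{-4}\to0\ \text{in }L^1(Q),\qquad \ep\,\vv\otimes\nabla\vr\to0\ \text{in }L^{10/9}(Q).
\end{equation}
In particular, all fluxes and sources in \eqref{a2}, \eqref{a3} are bounded in $L^1$. Trigonometric polynomials are dense in $C^1$. Hence the time--integrated forms of \eqref{a2} and \eqref{a3} hold, \emph{up to errors tending to zero}, for all fixed test functions in $\chi\,C^1(\Ov Q;\mathbb{R}^d)$ and $C^1(\Ov Q)$ respectively.

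\subsection{Renormalized equation of continuity}

Let $\mathcal B$ be the class of smooth functions on $[0,\infty)$ that are constant for large arguments. For $b\in\mathcal B$, test \eqref{a1} with $b'(\vr)\phi$. Writing $b$ for $b(\vr)$, we get
\begin{equation}\label{ren}
\begin{split}
\int_Q\big(\partial_tb\,\phi-(b\vu-\ep\nabla b)\cdot\nabla\phi\big)&+\int_0^T\!\!\int_{\partial\Omega}(b\,w^+-b(\vr_B)w^-)\phi\\
&=\int_Q(b-\vr b')\Div\vu\,\phi+\langle\fr,\phi\rangle,
\end{split}
\end{equation}
where
\[
\langle\fr,\phi\rangle=-\ep\int_Qb''|\nabla\vr|^2\phi-\int_{\Sin}|w|\,b(\vr_B|\vr)\phi .
\]
The measure $\fr$ is non--negative if $b$ is concave. Since $f_{\vr\vr}\gtrsim\vr^{-1/3}$, the bound on $\mathcal D$ controls its total variation and the gradient of $b$:
\begin{equation}\label{b8}
\|\fr\|\lesssim\sup_{r>0}r^{1/3}|b''(r)|,\qquad \ep\|\nabla b\|^2_{L^2(Q)}\lesssim\sup_{r>0}r^{1/3}|b'(r)|^2 .
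\end{equation}

\section{Asymptotic limit of the approximate solutions}\label{sL}

\subsection{A potential of the momentum}

Functions multiplied by $\chi$ or by a cut--off are extended by zero to $\Td$. Let $K_n$ be convolution with the product Fej\'er kernel of degree $n$. This kernel is a probability density bounded by $Cn^d$, and its first absolute moment is $O(n^{-1}\log n)$. Therefore
\[
\|K_nh\|_2\lesssim n^{9/10}\|h\|_{5/4},\qquad \|K_nh-h\|_1\lesssim n^{-1}\log n\,\|\nabla h\|_1 .
\]
The exponent in $\ep=n^{-19/10}$ is chosen so that
\begin{equation}\label{win}
\sqrt\ep\,n^{9/10}\to0,\qquad \frac{\log n}{n\sqrt\ep}\to0 .
\end{equation}
By \eqref{b1} and \eqref{b2}, $\nabla\vr^{5/3}$ and $\nabla b(\vr)$ are $O(\ep^{-1/2})$ in $L^1(Q)$. Hence
\begin{equation}\label{fej}
\|K_nh-h\|_{L^1L^1}\to0\quad\text{for }h=\chi\vr^{5/3}\text{ and for }h=\phi\,b(\vr),\ \ \phi\in C_c^\infty(Q),\ b\in\mathcal B .
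\end{equation}

Put $\cR^n_{ij}=K_n\cR_{ij}$ and
\[
\Psi=\Delta^{-1}\Div K_n(\chi\vm).
\]
Then $\partial_j\Psi=\cR^n_{ij}(\chi m_i)$, so that
\begin{equation}\label{p1}
\|\nabla\Psi\|_{L^\infty L^{5/4}}+\|\Psi\|_{L^\infty L^{15/7}}\lesssim1,\qquad \sqrt\ep\,\|\nabla\Psi\|_{L^\infty L^2}\to0 .
\end{equation}
Equation \eqref{a2} may be tested with $\chi K_n\boldsymbol\zeta$ for any $\boldsymbol\zeta$. This gives the exact identity
\begin{equation}\label{p2}
\partial_t\Psi=-\cR^n_{ij}(\chi\bM_{ij})+\Delta^{-1}\Div K_n(\bM\nabla\chi+\chi\vc G).
\end{equation}
The operator $\Delta^{-1}\Div$ maps $L^1$ into $L^{4/3}$, and $\cR^n_{ii}h$ is $K_nh$ minus the mean of $h$. By (a), \eqref{b6} and \eqref{b7},
\begin{equation}\label{p3}
H=(\partial_t+\vu\cdot\nabla)\Psi+K_n(\chi p)\quad\text{is bounded in }L^q(Q).
\end{equation}

Let $\phi\in C_c^\infty(Q)$, and let $\Theta$ be bounded, with $\nabla\Theta\in L^2$ and $\partial_t\Theta\in L^1$. Testing \eqref{ren} with $\phi\Theta$ gives the identity that we shall use twice:
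\begin{equation}\label{key}
\begin{split}
\int_Q\phi\,b\,(\partial_t+\vu\cdot\nabla)\Theta={}&\ep\int_Q\nabla b\cdot\nabla(\phi\Theta)-\langle\fr,\phi\Theta\rangle\\
&-\int_Q\Theta\big(b\,(\partial_t+\vu\cdot\nabla)\phi+\phi\,(b-\vr b')\Div\vu\big).
\end{split}
\end{equation}
Below, $h^{[k]}=\max\{-k,\min\{h,k\}\}$. We also fix a smooth non--decreasing function $j$ with $j=0$ on $(-\infty,1]$ and $j=1$ on $[2,\infty)$.

\subsection{Pressure}

\begin{Proposition}\label{PP}
The pressures are equi--integrable in $Q$.
\end{Proposition}

\begin{proof}
As $\vt$ is bounded in $L^\infty L^4\cap L^3L^9\subset L^5(Q)$, only $\vr^{5/3}$ needs attention. In \eqref{key} take $0\le\phi\le1$, $b=j(\vr/k)$ and $\Theta=\Psi^{[k]}$, with $k\ge1$. By \eqref{b8} and \eqref{p1}, the first two terms on the right are $O(k^{-5/6})$ and $O(k\cdot k^{-5/3})$. The functions $b$ and $\vr b'$ are bounded uniformly in $k$ and vanish off the set $\{\vr\ge k\}$, whose measure is $O(k^{-5/3})$. Moreover, $H$ and $|\Psi|(1+|\vu|+|\Div\vu|)$ are bounded in $L^q(Q)$, because $\frac7{15}+\frac1\alpha<1$. So there is $\gamma>0$ such that, uniformly in $n$ and $k$,
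\[
\int_{\{\vr\ge2k,\ |\Psi|<k\}}\phi\,K_n(\chi p)\lesssim k^{-\gamma}.
\]
Let $A_k=\{2k\le\vr<4k\}$. The set $\{|\Psi|\ge k\}$ has measure $O(k^{-15/7})$, and $K_n(\chi p)\gtrsim K_n(\chi\vr^{5/3})$. Thus
\[
\int_{A_k}\phi\chi\vr^{5/3}\lesssim k^{-\gamma}+k^{5/3-15/7}+\int_{A_k}\big|K_n(\chi\vr^{5/3})-\chi\vr^{5/3}\big| .
\]
Sum over $k=k_0,2k_0,4k_0,\dots$ The sets $A_k$ are disjoint, so \eqref{fej} yields
\[
\lim_{k_0\to\infty}\limsup_{n\to\infty}\int_{\{\vr\ge2k_0\}}\phi\chi\vr^{5/3}=0 .
\]
This is equi--integrability on compact subsets of $Q$.

Near $t=0$ and $t=T$ we use the bound in $L^\infty L^1$. Near $\partial\Omega$ we follow the idea of \cite{Kuk} and test \eqref{a2} with $\bfphi_\ell=\ell(1-e^{-\chi/\ell})\nabla\chi$. We have
\[
|\bfphi_\ell|\lesssim\ell,\qquad \nabla\bfphi_\ell=e^{-\chi/\ell}\nabla\chi\otimes\nabla\chi+O(\ell).
\]
So $\nabla\bfphi_\ell\to0$ in every $L^r$, $r<\infty$, as $\ell\to0$. Since $\bM-p\bI$ is bounded in $L^q(Q)$, it follows that $\limsup_n\int_Qp\,e^{-\chi/\ell}|\nabla\chi|^2\to0$ as $\ell\to0$.
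\end{proof}

\subsection{Velocity and temperature}\label{ssV}

We now restore the index $n$ and pass to subsequences freely. Let $\vr$, $\vv$, $\vt$ be the weak limits of $\vr_n$, $\vv_n$, $\vt_n$, and put $\vu=\vuB+\vv$. A bar denotes a weak $L^1$ limit. By \eqref{b5} and the convexity of $-\log$, we have $\vt>0$ a.e.

Call a sequence $y_n$ \emph{slow} if it is equi--integrable in $Q$ and the functions $t\mapsto\int_\Omega y_n\phi$ are precompact in $L^1(0,T)$ for every $\phi\in C_c^\infty(\Omega)$. The sequences $\vr_n$, $\vm_n$, $S_n$ and $b(\vr_n)$, $b\in\mathcal B$, are slow. Indeed, \eqref{a1}--\eqref{a3} and \eqref{ren} bound these functions of $t$ in $W^{1,1}(0,T)$ for a uniformly dense set of $\phi$, apart from the term $\ep\vt_n^{-4}$, which tends to zero. We may thus assume that $\vm_n(t)$ and $b(\vr_n)(t)$ converge weakly for a.a.\ $t$.

The next lemma is a version of \cite[Lemma 5.1]{Lions}.

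\begin{Lemma}\label{LP}
Let $y_n\weak y$ and $h_n\weak h$ in $L^1(Q)$. If $y_n$ is slow, $h_n$ is bounded in $L^1W^{1,1}$, and $y_nh_n$ is equi--integrable, then $y_nh_n\weak yh$.
\end{Lemma}

\begin{proof}
Suppose first that $h_n$ is bounded in $L^\infty$. For $\phi\in C_c^\infty(Q)$ and an even spatial mollifier $\theta_\delta$,
\[
\int_Qy_n\phi h_n=\int_Q(\theta_\delta*y_n)\phi h_n+\int_Qy_n\big(\phi h_n-\theta_\delta*(\phi h_n)\big).
\]
For fixed small $\delta$, slowness gives $\theta_\delta*y_n\to\theta_\delta*y$ in $L^1(\operatorname{supp}\phi)$. The last bracket is bounded, and is $O(\delta)$ in $L^1$. So the last integral is small with $\delta$, uniformly in $n$, and the claim follows.

In general, apply this to $h_n^{[k]}$. As $k\to\infty$, both $h_n-h_n^{[k]}$ and $y_n(h_n-h_n^{[k]})$ tend to zero in $L^1$, uniformly in $n$. Hence $\Ov{h^{[k]}}\to h$ and $y\,\Ov{h^{[k]}}\to\Ov{yh}$ in $L^1$.
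\end{proof}

The lemma gives $b(\vr_n)\vu_n\weak\Ov b\,\vu$, $\vm_n\weak\vm=\vr\vv$ and $\vm_n\cdot\vv_n\weak\vr|\vv|^2$. Expanding the square, we see that the integral of $\vr_n|\vv_n-\vv|^2$ over $\{|\vv|\le M\}$ tends to zero for each $M$. Therefore
\begin{equation}\label{cv}
\sqrt{\vr_n}\,(\vu_n-\vu)\to0\quad\text{in measure.}
\end{equation}

For the temperature we use monotonicity, as in \cite[Chapter 3]{FNbook}. On the set $A=\{1/M\le\vt\le M\}$, \eqref{t1} gives
\[
\frac{4a}3\int_A(\vt_n^3-\vt^3)(\vt_n-\vt)\le\int_AS_n(\vt_n-\vt)-\int_AS(\vr_n,\vt)(\vt_n-\vt).
\]
The first integral on the right tends to zero by Lemma \ref{LP}. The second integrand is bounded in $L^q(A)$, so we may cut off large densities at a uniformly small cost. The cut--off entropy is a uniform limit of finite sums $\sum b_i(\vr)h_i(\vt)$ with $b_i\in\mathcal B$ and $h_i$ continuous. Lemma \ref{LP} applies to each term, so the second integral tends to zero too. Hence
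\begin{equation}\label{ct}
\vt_n\to\vt\quad\text{a.e.\ in }Q\text{ and in }L^2(Q).
\end{equation}

\subsection{Effective viscous flux}

Let $\bE$ refer to the Young measure of $(\vr_n,\Div\vu_n)$, with coordinates $(r,\xi)$. Put $\nu=(2-\frac2d)\mu(\vt)+\eta(\vt)>0$.

\begin{Proposition}\label{PF}
If $b$ is a uniform limit of functions from $\mathcal B$, then
\begin{equation}\label{evf}
\Cov\big(b(r),p(r,\vt)\big)=\nu\Cov\big(b(r),\xi\big)\quad\text{a.e.\ in }Q .
\end{equation}
\end{Proposition}

We need only an elementary commutator lemma.

\begin{Lemma}\label{LC}
Let $g_n$ be bounded in $L^\infty((0,T)\times\Td)$, with $g_n(t)\weak0$ for a.a.\ $t$. If $h\in L^sL^{r_1}$, $1\le s<\infty$ and $1<r_2<r_1<\infty$, then $\cR^n_{ij}(hg_n)-h\cR^n_{ij}g_n\to0$ in $L^sL^{r_2}$.
\end{Lemma}

\begin{proof}
By (a), the norm is $O(\|h\|_{L^sL^{r_1}})$. By density and dominated convergence, we may therefore fix $t$ and take $h=e^{{\rm i}k\cdot x}$. The commutator is then $h$ times a Fourier multiplier applied to $g_n$. At frequency $\zeta$ this multiplier is at most $C_k(n^{-1}+(1+|\zeta|)^{-1})$. Each Fourier coefficient of $g_n(t)$ tends to zero, so the commutator tends to zero in $L^2$ by Plancherel's theorem. It is bounded in every $L^r$, $r<\infty$, and the claim follows.
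\end{proof}

\begin{proof}[Proof of Proposition \ref{PF}]
We may assume $b\in\mathcal B$ and $b(0)=0$. Fix $\phi\in C_c^\infty(Q)$, and put $b_n=b(\vr_n)$, $g_n=\phi(b_n-\Ov b)$ and $D_t=\partial_t+\vu\cdot\nabla$.

\emph{Step 1: $\int_Qg_nD_t\Psi_n\to0$.}
Let $\Psi=\Delta^{-1}\Div(\chi\vm)$. Since $\Delta^{-1}\Div$ is compact on $L^{5/4}$, we have $\Psi_n\to\Psi$ in $L^1$. By \eqref{p2} and Proposition \ref{PP}, $\partial_t\Psi_n$ is equi--integrable. Consequently, $D_t\Psi_n\weak D_t\Psi$ weakly and $D_tK_n\Psi\to D_t\Psi$ strongly in $L^1(Q)$. The difference $\Phi_n=\Psi_n-K_n\Psi$ tends to zero in $L^1$ and obeys \eqref{p1}.

Take $\Theta=\Phi_n^{[\delta]}$ in \eqref{key}. By \eqref{b8} and \eqref{p1}, the right--hand side is $O(\delta)+o(1)$. On the left we may drop the truncation, because $(\partial_t+\vu_n\cdot\nabla)\Phi_n$ is equi--integrable and $|\{|\Phi_n|\ge\delta\}|\to0$. We may also replace $\vu_n$ by $\vu$. Indeed, $b_n(\vu_n-\vu)\cdot\nabla\Phi_n$ is bounded in $L^q$, and it tends to zero in measure by \eqref{cv}, as $|b_n|\lesssim\sqrt{\vr_n}$. Since $\delta$ is arbitrary, $\int_Q\phi b_nD_t\Phi_n\to0$. Thus $\int_Q\phi b_nD_t\Psi_n\to\int_Q\phi\Ov bD_t\Psi$, which is also the limit of $\int_Q\phi\Ov bD_t\Psi_n$.

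\emph{Step 2: evaluation of the integral.}
Insert \eqref{p2} and move the operators onto $g_n$. The last term of \eqref{p2} contributes $o(1)$, since $\nabla\Delta^{-1}K_ng_n(t)\to0$ uniformly in $x$ for a.a.\ $t$, and boundedly.

By \eqref{b7}, \eqref{cv} and \eqref{ct}, we may replace $\vv_n\otimes\vc J_n$ by $\vm_n\otimes\vu$, and $\mu(\vt_n)$, $\eta(\vt_n)$ by $\mu=\mu(\vt)$, $\eta=\eta(\vt)$. The errors tend to zero in measure and are bounded in $L^q$, while $\cR^n_{ij}g_n$ is bounded in every $L^r$, $r<\infty$. We obtain
\[
\begin{split}
o(1)={}&\int_Q\chi m_{n,i}\big(\cR^n_{ij}(u_jg_n)-u_j\cR^n_{ij}g_n\big)+2\int_Q\chi\mu\,\partial_ju_{n,i}\,\cR^n_{ij}g_n\\
&-\int_Q\chi\Big(p_n-\big(\eta-\tfrac2d\mu\big)\Div\vu_n\Big)\cR^n_{ll}g_n .
\end{split}
\]
The first integral tends to zero by Lemma \ref{LC} with $h=u_j$ and $r_2=5$.

In the second integral, extend $\vu_n$ to $\Td$ by a fixed smooth extension of $\vuB$. Then $\cR^n_{ij}\partial_ju_{n,i}=\cR^n_{ll}\Div\vu_n$. Use Lemma \ref{LC} with $h=\chi\mu\in L^{5/2}L^4$ and $r_2=\frac{15}7$, once to move $h$ inside the operator and once to move it out again. The second term becomes $2\int_Q\chi\mu\Div\vu_n\,\cR^n_{ll}g_n+o(1)$.

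Finally, $\cR^n_{ll}g_n-g_n$ is bounded, and it tends to zero in measure by \eqref{fej}. As $p_n-\nu\Div\vu_n$ is equi--integrable, we conclude that
\[
\int_Q\chi\phi\,(b_n-\Ov b)(p_n-\nu\Div\vu_n)\to0 .
\]
By (c) and \eqref{ct}, this is \eqref{evf}.
\end{proof}

\subsection{Density}

\begin{Proposition}\label{PD}
$\vr_n\to\vr$ in measure in $Q$.
\end{Proposition}

\begin{proof}
Let $T_k(r)=kT_1(r/k)$, where $T_1\in\mathcal B$ is concave, $T_1(r)=r$ for $r\le1$, and $T_1(r)=2$ for $r\ge3$. Put
\[
z=\sqrt{T_k(r)},\qquad h=T_k(r)-rT_k'(r),\qquad R=\bE z,\qquad V_k=\bE z^2-R^2 .
\]
Then $0\le h\le z^21_{\{r>k\}}$ and $z-r\,\partial_rz=\frac12(z+h/z)$. We show that the variance $V_k$ tends to zero in $L^1(Q)$.

\emph{Step 1: an inequality for the variance.}
Pass to the limit in \eqref{ren} with $b=T_k$. Do the same with the concave function $b=\sqrt{T_k+\delta}$, discard $\fr\ge0$, and let $\delta\to0$; the functions $b$ and $rb'$ converge uniformly. We get
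\begin{equation}\label{d1}
\partial_t\bE z^2+\Div(\bE z^2\,\vu)=\bE[h\xi]+\fr_k,\qquad
\partial_tR+\Div(R\vu)\ge\tfrac12\bE[(z+h/z)\xi],
\end{equation}
where $\fr_k$ is a measure on $\Ov Q$ with $\|\fr_k\|\lesssim k^{-2/3}$, by \eqref{b8}. These relations include the initial and inflow values given by $\vr_0$ and $\vr_B$, for test functions vanishing at $t=T$ and on $\partial\Omega\setminus\Gin$.

We absorb these values by an extension; compare \cite{CJN,LZ}. Extend $\vuB$, $\vr_B$, $\chi$ smoothly to $\mathbb{R}^d$, and put
\[
\omega=\vuB\cdot\nabla\chi,\qquad U=\Omega\cup\{\omega>0,\ \vr_B>0\}.
\]
The set $U$ is open, and $U\cap\partial\Omega=\Gin$. Let $r=\vr_B$ in $U\setminus\Omega$ at all times, and $r=\vr_0$ in $\Omega$ for $t<0$. Let $\vu=\vuB$ in $U\setminus\Omega$ for $t>0$, and $\vu=0$ for $t<0$. The initial and boundary terms then cancel, and \eqref{d1} holds in the sense of distributions on $(-\infty,T)\times U$. Outside $\Ov Q$ the right--hand sides are $\Div(z^2\vu)$ and $\Div(z\vu)$, and $V_k=0$.

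Mollify the inequality for $R$ in $x$, multiply it by $2\,\theta_\delta*R\ge0$, and use (b). This gives
\[
\partial_tR^2+\Div(R^2\vu)\ge R\,\bE[(z+h/z)\xi]-R^2\Div\vu=R\Cov(z,\xi)+R\,\bE[(h/z)\xi]
\]
in $Q$, the source outside $\Ov Q$ being $\Div(z^2\vu)$. Both $z$ and $p$ are non--decreasing in $r$, so $\Cov(z,\xi)\ge0$ by \eqref{evf}. Subtracting, we find that on $(-\infty,T)\times U$
\begin{equation}\label{d2}
\partial_tV_k+\Div(V_k\vu)\le W_k+\fr_k,\qquad W_k=1_Q\,\bE\Big[\frac hz\,(z-R)\,\xi\Big].
\end{equation}

\emph{Step 2: $W_k\to0$ in $L^1(Q)$.}
Let $r'$ be an independent copy of $r$, and put $X=|T_k(r)-T_k(r')|$. By \eqref{t1},
\[
|p(r,\vt)-p(r',\vt)|\gtrsim|r-r'|^{5/3}\ge X^{5/3}.
\]
So \eqref{evf} gives
\[
\bE X^{8/3}\lesssim\Cov(T_k,p)=\nu\Cov(T_k,\xi)\le\nu\,(\bE X^{8/3})^{3/8}(\bE|\xi|^{8/5})^{5/8},
\]
that is, $\bE X^{8/3}\lesssim\nu^{8/5}\bE|\xi|^{8/5}$. Since $z(r)|z(r)-z(r')|\le X$, we get
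\[
|W_k|\le\bE\big[1_{\{r>k\}}X|\xi|\big]\lesssim\nu^{3/5}\big(\bE|\xi|^{8/5}\big)^{3/8}\big(\bE[1_{\{r>k\}}|\xi|^{8/5}]\big)^{5/8}.
\]
The majorant $\nu^{3/5}\bE|\xi|^{8/5}$ is integrable. This follows from (c) and \eqref{b4}, because $\nu\in L^\infty L^{4/\Lambda}$, $\frac85<\frac53$, and
\[
\frac{3\Lambda}{20}+\frac8{5\alpha}=\frac89+\frac{11\Lambda}{180}<1 .
\]
The claim follows by dominated convergence.

\emph{Step 3: integration of \eqref{d2}.}
Given $\delta>0$, choose $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\partial\Omega\cap\{\omega\ge\delta\}$. Put
\[
\phi_\ell=\zeta+(1-\zeta)\,j(\chi/\ell)1_\Omega\in C_c^\infty(U).
\]
Near $\partial\Omega$ we have $(1-\zeta)\omega\le2\delta$. So in $Q$, for small $\ell$,
\[
\vu\cdot\nabla\phi_\ell\lesssim1_{\{\chi<2\ell\}}\Big(|\vu||\nabla\zeta|+\frac{|\vv|}\chi+\frac\delta\ell\Big).
\]
By Hardy's inequality, $|\vv|/\chi\in L^1(Q)$. Hence the integral of the right--hand side is $O(\delta)+o(1)$ as $\ell\to0$. Test \eqref{d2} with $(T-t)\phi_\ell$, recall that $0\le V_k\le2k$, and let $\ell\to0$ and then $\delta\to0$. The result is
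\[
\int_QV_k\le T\big(\|W_k\|_{L^1(Q)}+\|\fr_k\|\big)\to0\quad\text{as }k\to\infty .
\]
By Fatou's lemma, $\sqrt r$ has zero variance a.e. The proposition follows from (c).
\end{proof}

\subsection{Limit in the balance laws}

By Propositions \ref{PP} and \ref{PD}, \eqref{b6}, \eqref{cv}, \eqref{ct} and Vitali's theorem, the sequences
\[
p_n,\quad E_n,\quad S_n,\quad \vr_n\vu_n,\quad \vr_n\vu_n\otimes\vu_n,\quad \vr_n|\vv_n|^2,\quad \vc G_n,\quad \vc G_n\cdot\vv_n
\]
converge in $L^1(Q)$ to the corresponding functions of $(\vr,\vu,\vt)$. We may assume that they, and $\ep\vt_n^{-4}$, also converge in $L^1(\Omega)$ for a.a.\ $\tau$.

By Egorov's theorem, an equi--integrable product of an a.e.\ convergent factor and a weakly convergent factor converges weakly to the product of the limits. This identifies the limits of $\bS_n$, $S_n\vu_n$ and $\vc q_n/\vt_n$. It also identifies the weak $L^2$ limits of
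\[
\sqrt{\mu(\vt_n)/\vt_n}\ \bD\vu_n,\qquad \sqrt{\eta(\vt_n)/\vt_n}\ \Div\vu_n,\qquad \sqrt{\kappa(\vt_n)}\ \nabla\log\vt_n .
\]
So the entropy production is lower semicontinuous.

\paragraph{Inflow boundary.} The inequality $\|h\|^2_{L^2(\partial\Omega)}\lesssim\|h\|_{L^2}\|h\|_{W^{1,2}}$ and \eqref{ct} give $\vt_n\to\vt$ a.e.\ on $\Sin$. By \eqref{b3}, \eqref{t6} and Fatou's lemma, $F/\vt$ is integrable, and $\int\cI(\vt)\phi\le\liminf\int\cI(\vt_n)\phi$ for $\phi\ge0$.

\paragraph{Outflow boundary.} Equip $\Sout$ with the measure $w\,{\rm d}\sigma_x\,{\rm d}t$. By \eqref{b3} and \eqref{t5}, the traces $\vr_n$, $S_n$, $S_n^+$ are bounded in $L^{5/3}$, $L^1$, $L^{4/3}$ respectively. Following the use of (d) in \cite{FLM}, we extract a last subsequence so that the arithmetic means $(\hat\vr_N,\hat S_N)$ of $(\vr_n,S_n)$ converge a.e.\ to an integrable pair $(\vr_{\rm out},S_{\rm out})$. Then $\hat\vr_N\to\vr_{\rm out}$ in $L^1$. For bounded $\phi\ge0$, Fatou's lemma gives
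\begin{gather*}
\limsup_N\int\hat S_N\phi\le\int S_{\rm out}\phi,\\
\int E_{\rm int}(\vr_{\rm out},S_{\rm out})\phi\le\liminf_N\frac1N\sum_{n\le N}\int E_n\phi .
\end{gather*}
The first inequality uses the equi--integrability of $\hat S_N^+$. The second uses the convexity and lower semicontinuity of $E_{\rm int}$.

\paragraph{Conclusion.} Integrate \eqref{a1}--\eqref{a3} and \eqref{en} in time against their test functions. Discard $\mathcal D\ge0$ and $\ep\vt_n^{-5}\ge0$, average over the first $N$ terms of the subsequence, and let $N\to\infty$. Averaging preserves all the limits found above, and the artificial terms vanish by \eqref{b7}. We obtain \eqref{w1}, \eqref{w3}, \eqref{w4}, and \eqref{a2} with $\bM=\vr\vv\otimes\vu+p\bI-\bS$. Adding \eqref{w1} with $\phi=\vuB\cdot\bfphi$ to this last relation gives \eqref{w2}.

Equations \eqref{w1} and \eqref{w2} extend from a.a.\ $\tau$ to all $\tau$ for the weakly continuous representatives of $\vr$ and $\vr\vu$. The regularity required in Definition \ref{D} follows from \eqref{b1}--\eqref{b5}. Theorem \ref{T} is proved. \qed

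\section{Concluding remarks}

The two conditions in \eqref{win} are what allows a single limit. The second makes the density nearly constant on the scale $1/n$, so the truncated momentum equation detects all its oscillations. The first makes the artificial diffusion negligible when it is tested against the potential $\Psi$. Any $\ep=n^{-\theta}$ with $\frac95<\theta<2$ would do.

The weak--strong uniqueness theorems of \cite{FN} concern arbitrary weak solutions and do not depend on how these are constructed, so we have not revisited them.

For outflow without inflow, the only missing ingredient on long time intervals is \eqref{b5}. One would have to exclude that a fluid with no supply of heat cools to absolute zero in finite time. We leave this question open.

\end{document}
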